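\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PSPACE}{\textup{PSPACE}}

\title{The Commutativity Problem for Reducers with Feedback from Data to Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Commutativity of Reducers with Feedback}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A MapReduce reducer is commutative if permuting its input never changes its output. Chen, Song and Wu decided this property for a class of reducers by solving the non-zero output problem of streaming numerical transducers (SNTs). Their theorem, and its extension to register automata with linear arithmetic, require that no computed value is ever tested. We show that one computed value can be handed back to the control flow. In a \emph{feedback SNT}, a first pass over a list of rationals computes a value such as the mean, and a second pass may compare it with every input. The transition graphs are arbitrary, and the second pass may accumulate polynomials of the inputs. We prove that non-zero output, equivalence and commutativity of feedback SNTs are PSPACE-complete. The result holds over the integers for a subclass containing all the original SNTs. It gives a complete procedure for reducers such as mean absolute deviation and standard deviation. It also shows that reachability for copyless register automata with linear arithmetic, whose decidability was left open by Chen, Leng\'al, Tan and Wu, is PSPACE-complete. The proof rests on an exponential bound for shortest witnesses, which fails for two feedback values.
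\end{abstract}

\section{Introduction}

In MapReduce, the values that share a key are collected into a list and passed to a \emph{reducer}. The platform chooses the order of this list, so a reducer that depends on the order may return different results on the same data. Such dependence has caused errors in production code~\cite{XZZ14}. The \emph{commutativity problem} is to decide whether a reducer is free of it. For general integer programs the problem is undecidable~\cite{CHSW15}.

Chen, Song and Wu~\cite{CSW16} found a decidable class by separating \emph{control variables}, which hold inputs and may be compared, from \emph{data variables}, which hold sums and may not. Their main theorem decides the non-zero output problem of normalized streaming numerical transducers (SNTs) in exponential time. It assumes that the SNT is generalized flat and monotone, and that its data variables evolve independently. For monotone reducer programs it yields a doubly exponential commutativity test.

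Some basic statistics do not respect this separation. To compute the mean absolute deviation, a reducer first finds the mean and then compares each input with it. For such programs, \cite[Section~6]{CSW16} offers a sound but incomplete method, and it leaves the standard deviation program to future work.

\smallskip
\noindent{\it Contributions}.
We introduce \emph{feedback SNTs}, which read their input twice. The first pass is copyless and affine. It returns a value $z$, the quotient of a sum by a count. The second pass may use $z$ in its guards, combine data variables linearly, and add polynomials of the inputs to them. Neither pass has to be flat, monotone or normalized, and $z$ may depend on the order of the input. Our results are as follows.
\begin{itemize}
\item Non-zero output, equivalence and commutativity of feedback SNTs over $\Q$ are \PSPACE-complete (Theorem~\ref{thm:main}). The same holds over $\Z$ for a subclass that contains all SNTs of~\cite{CSW16} and, with exact division, all three programs of \cite[Section~6]{CSW16}.
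\item It is \PSPACE-complete whether a copyless register automaton with linear arithmetic can output $0$ (Corollary~\ref{cor:reach}).
\item Inequivalent feedback SNTs differ on a word of exponential length (Theorem~\ref{thm:small}). With two feedback values this is false, and several other relaxations of the model are undecidable (Section~\ref{sec:ext}).
\end{itemize}

The main difficulty is a run on which a tested sum vanishes identically as a function of the inputs. Along such a run the coefficient of each stored input behaves like a counter that must return to zero. We show, by a volume estimate and an exchange argument, that either such a run can be made short, or the sum also vanishes on some run without vanishing identically (Lemma~\ref{lem:short}).

\smallskip
\noindent{\it Related work}.
The closest result is that of Chen, Leng\'al, Tan and Wu~\cite{CLTW17}. Working over $\Q$, they removed the structural restrictions of~\cite{CSW16} by means of Karr's algorithm~\cite{Karr76}. They placed the non-zero problem, and equivalence and commutativity of deterministic automata, in EXPTIME, and proved \PSPACE-completeness in the copyless case. Their automata never test data variables. Their reachability problem, which asks whether the output can be $0$, amounts to one final test. They proved it undecidable in general and in NEXPTIME for copyless automata with non-strict guards. The copyless case with arbitrary guards is listed as open in \cite[Table~I]{CLTW17}, even for deterministic automata. Over finite alphabets, Clemente~\cite{Cle25} decides commutativity of polynomial automata, and Ait El Manssour et al.~\cite{ANSW25} compute algebraic invariants of matrix products constrained by one counter.

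The separation of the two kinds of variables goes back to Alur and \v{C}ern\'y~\cite{AC11}. We take the reduction from commutativity to equivalence from~\cite{CHSW15,CSW16}. Shortening a run by a rank argument is classical for weighted automata~\cite{Sch61}, and a version of it is used in~\cite{CLTW17}. We claim no novelty for the two geometric lemmas in Section~\ref{sec:short} (see~\cite{BJJ19} for related results on sums of continua), or for the use of modular arithmetic to save space.

Section~\ref{sec:prelim} fixes notation, and Sections~\ref{sec:lang} and~\ref{sec:snt} present the programs and the transducers. Section~\ref{sec:dec} contains the decision procedure. Section~\ref{sec:ext} examines extensions, and Section~\ref{sec:concl} concludes. Routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{data word} is a finite sequence of rationals, called letters. Each transducer has a finite set $C\subset\Z$ of \emph{constants} with $0\in C$. When two transducers are compared, we use the union of their sets. A \emph{guard} over a set $Z$ of variables is a Boolean combination of formulas $a<b$ and $a=b$ with $a,b\in Z\cup C$. Polynomials in the input are sums of monomials, with integer coefficients in binary and exponents in unary.

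The \emph{values} of a word $w$ are the numbers $u_1<\dots<u_m$ that occur in $w$ or in $C$. A value outside $C$ is \emph{free}. The \emph{slots} of a finite set of numbers are its singletons and the open gaps that it leaves, including the two unbounded ones. The \emph{cell} of $w$ consists of the words obtained by moving the free values, all occurrences of a value together, without changing the order of $u_1,\dots,u_m$. With the free values as coordinates, a cell is an open convex polyhedron. We regard each $u_i$ as a function on it.

We use two standard facts.
\begin{description}
\item[(F1)] A polynomial that vanishes on a non-empty relatively open subset of an affine subspace of $\Q^n$ vanishes on the subspace.
\item[(F2)] Let $F\ne0$ be a polynomial of degree at most $D$, and give some of its variables $D+1$ candidate values each. Then some choice of candidates leaves a non-zero polynomial in the other variables.
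\end{description}

\section{Language for Two-Pass Reducers}\label{sec:lang}

We extend the language of~\cite{CSW16} by one use of \texttt{init}, the statement that resets the iterator. The variable $\cur$ holds the current letter.
\[
\begin{array}{rcl}
s&::=&y:=e;\ \mid\ y\mathrel{+}=e;\ \mid\ x:=x';\ \mid\ s\ s\ \mid\ \mathtt{if}\,(g)\,\{s\}\ [\mathtt{else}\,\{s\}]\\
\mathit{pass}&::=&\mathtt{loop}\{s\ \mathtt{next};\}\ \mid\ s\ \mathtt{next};\ \mathit{pass}\\
\mathit{program}&::=&\mathit{pass}\ \ z:=\nu/\kappa;\ \mathtt{init};\ \mathit{pass}\ \ \mathtt{ret}\ r;
\end{array}
\]
Each pass has its own control variables $x$ and data variables $y$. The symbol $x'$ stands for a control variable, a constant or $\cur$, and guards $g$ compare such terms. In the first pass, $e$ is affine in $\cur$ and the control variables. The expressions $\nu$ and $\kappa$ are affine, and $\kappa$ uses only data variables whose updates have constant $e$. Division is exact.

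The second pass may read the variables of the first. Its guards may also mention $z$. Its expressions $e$ consist of a linear combination of its own data variables, plus a polynomial in the other variables, $\cur$, $z$ and $1/\kappa$. The result $r$ is a polynomial in all variables, $z$ and $1/\kappa$. The programs of~\cite{CSW16} are obtained with an idle first pass.

\begin{example}
With all variables initially $0$, the following program computes the mean absolute deviation.
\begin{verbatim}
  loop{ sum+=cur; cnt+=1; next; }
  z:=sum/cnt; init;
  loop{ if(cur<z){dev+=z-cur;} else {dev+=cur-z;} next; }
  ret dev/cnt;
\end{verbatim}
Adding $(\cur-z)^2$ to \texttt{dev} instead gives the variance. A final square root is injective, so it does not affect commutativity.

The method of \cite[Section~6]{CSW16} checks that $z$ is independent of the order and that the second pass is commutative for every $z$. Neither condition is necessary. The first fails for a program that computes the variance after shifting all inputs by the first letter. The second fails for a program that returns the first letter if no letter is below the mean, and $0$ otherwise. Both programs are commutative.
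\end{example}

\section{Streaming Numerical Transducers with Feedback}\label{sec:snt}

An \emph{SNT} is a tuple $\Ss=(Q,X,Y,\delta,q_0,\rho_0,O)$, with states $Q$, control variables $X$ and data variables $Y$. The initial valuation $\rho_0$ maps $X$ to $C$ and $Y$ to $\Z$. A transition $(q,g,\eta,q')\in\delta$ reads one letter $\cur$ and has a guard $g$ over $X\cup\{\cur\}$. Its assignment $\eta$ simultaneously sets each control variable to an element of $X\cup\{\cur\}\cup C$ and performs
\[
\vec y:=A\vec y+\vec b(\vec x,\cur).
\]
Here $A$ is an integer matrix, and the \emph{additive terms} $\vec b$ are polynomials. A run starts in $q_0$, reads the word, and ends with a \emph{$\rhd$-transition}, which reads no letter and does not mention $\cur$. The $\rhd$-transitions, and no others, lead to \emph{final} states. These differ from $q_0$ and have no outgoing transitions. For each final state, $O$ gives a polynomial in $X\cup Y$, whose value is the output. An SNT is \emph{deterministic} if, in each state, transitions of the same kind have disjoint guards.

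As in~\cite{CLTW17}, an SNT is \emph{copyless affine} if all additive terms are affine and each $A$ is a $0$-$1$ matrix with at most one $1$ per column. We may designate some data variables as \emph{counters}, provided that their updates involve only counters and integers.

\begin{definition}
A \emph{feedback SNT} is a pair $\Tt=(\Ss_1,\Ss_2)$ of deterministic SNTs, run one after the other on the same word.
\begin{enumerate}
\item $\Ss_1$ is copyless affine. In each final state it has two affine outputs $\nu$ and $\kappa$, and $\kappa$ involves no variables except counters. The \emph{feedback value} is $z=\nu/\kappa$.
\item $\Ss_2$ has the final control values of $\Ss_1$ as read-only control variables, and its guards may mention $z$. Its additive terms and outputs may mention the \emph{parameters}: $z$, $1/\kappa$, and the final data values of $\Ss_1$.
\end{enumerate}
The output $\Tt(w)$ is that of $\Ss_2$. It is $\bot$ if $\kappa=0$ or if a pass has no run.
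\end{definition}

The \emph{non-zero output} problem asks whether $\Tt(w)\notin\{0,\bot\}$ for some $w$. \emph{Equivalence} asks whether $\Tt(w)=\Tt'(w)$ for all $w$. \emph{Commutativity} asks, given $\Tt$ and $p\ge0$ in unary, whether $\Tt(w)$ is invariant under all permutations of the letters after the first $p$. The fixed letters can be loaded into variables, which accounts for the arbitrary initial valuations of~\cite{CSW16}.

Let $\|\Ss\|$ be the sum of $\log|Q|$, $|C|$, the number of variables, the largest degree, and the largest bit length of an integer in $\Ss$. Let $\|\Tt\|$ be $\|\Ss_1\|+\|\Ss_2\|$ plus the number of distinct monomials in the parameters that occur in additive terms. These measures ignore the number of transitions, so the exponential translation of~\cite{CSW16} does no harm.

\begin{proposition}\label{prop:prog}
Each program has an equivalent feedback SNT $\Tt$ with $\|\Tt\|$ polynomial in the length of the program.
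\end{proposition}

\begin{proposition}\label{prop:red}
In polynomial time, non-zero output reduces to inequivalence, and commutativity reduces to two instances of equivalence. The measures of the resulting transducers are polynomial in $\|\Tt\|$ and $p$.
\end{proposition}

Call $\Tt$ \emph{homogeneous} if $C=\{0\}$, the data variables of $\Ss_1$ other than counters start at $0$, and neither their updates nor $\nu$ contain a counter or a constant term. This holds for the SNTs of~\cite{CSW16}, used as second passes, and for the average, mean absolute deviation and variance programs.

\begin{proposition}\label{prop:int}
For homogeneous feedback SNTs, each of the three problems has the same answer over $\Z$ as over $\Q$.
\end{proposition}

\section{Decision Procedure for Feedback SNTs}\label{sec:dec}

\begin{theorem}\label{thm:main}
Non-zero output, equivalence and commutativity are \PSPACE-complete for feedback SNTs over $\Q$, and for homogeneous feedback SNTs over $\Z$. The upper bound also holds when the transducers are given as programs.
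\end{theorem}

\begin{corollary}\label{cor:reach}
It is \PSPACE-complete whether a nondeterministic copyless register automaton over the rationals, in the sense of~\cite{CLTW17}, outputs $0$ on some word.
\end{corollary}

\begin{remark}
The bound is in terms of the whole input. Fixing the number of variables does not give polynomial time unless $\mathrm{P}=\mathrm{NP}$, since one data variable and the test $z=0$ encode subset sum.
\end{remark}

Both results follow from a small model property.

\begin{theorem}\label{thm:small}
Let $\Tt,\Tt'$ be inequivalent feedback SNTs, and let $N=\|\Tt\|+\|\Tt'\|$. They differ on a word $\frac{a_1}{B}\cdots\frac{a_n}{B}$ such that the integers $n$, $B$ and $|a_i|$ are at most $2^{\poly(N)}$.
\end{theorem}

Section~\ref{sec:short} proves a shortening lemma for SNTs without feedback. Section~\ref{sec:walls} describes a feedback SNT on one cell. Section~\ref{sec:witness} combines the two to prove Theorem~\ref{thm:small}, and Section~\ref{sec:alg} gives the algorithm. Throughout, $D$ is the product of the largest degree of an additive term and the largest degree of an output in the transducers at hand, each taken to be at least $1$.

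\subsection{Shortening of balanced runs}\label{sec:short}

Let $\Ss$ be an SNT, possibly nondeterministic, with $e\ge1$ designated data variables called \emph{accumulators}. They start at $0$, and their updates have the form $y:=y+b$ with $b$ affine. A run is \emph{balanced} if its output is non-zero and all accumulators end at $0$. The transitions of a run form a run on every word in the cell of its input. The final values of the accumulators are therefore affine functions on that cell. A balanced run is \emph{rigid} if these functions are identically zero.

\begin{lemma}\label{lem:short}
If $\Ss$ has a balanced run, and all its balanced runs are rigid, then it has a balanced run of length at most $2^{\poly(\|\Ss\|)}$.
\end{lemma}

The proof compares a lower and an upper estimate, supplied by the next two lemmas.

\begin{lemma}\label{lem:curve}
Let $t_0<\dots<t_d$ and let $p:[t_0,t_d]\to\R^d$ be continuous. The set of sums $\sum_{a<d}(p(s_a)-p(t_a))$ with $s_a\in[t_a,t_{a+1}]$ has volume at least $|\det(p(t_{a+1})-p(t_a))_{a<d}|$.
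\end{lemma}

\begin{lemma}\label{lem:lattice}
Let $M\ge1$. An integer matrix with $e$ rows, all of whose minors have absolute value at most $M$, has at most $3^eM$ distinct columns.
\end{lemma}

\begin{proof}[of Lemma~\ref{lem:short}]
Call a number \emph{small} if its absolute value is at most $2^{\poly(\|\Ss\|)}$. Let $k=|X|$ and $l=|Y|$. Take a shortest balanced run. Let it have $n$ steps, counting the $\rhd$-step, and let its input have cell $P$ and set of free values $V$. On $P$, write the value of accumulator $i$ after $t$ steps as
\[
r_t(i,*)+\sum_{v\in V}r_t(i,v)\,v .
\]
This defines vectors $r_t\in\Z^I$, where $I=[e]\times(V\cup\{*\})$. We have $r_0=r_n=0$, and the entries of $r_t-r_{t-1}$ are small.

\smallskip\noindent\emph{(a) The vectors $r_t$ are sparse.}
Let $B_t$ consist of the free values $v$ that are held in a control variable at time $t$ or satisfy $r_t(\cdot,v)\ne0$. We claim that $|B_t|\le k+e$.

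Otherwise more than $e$ values in $B_t$ are not held at time $t$. Among these there is a non-trivial rational relation $\sum_v\varepsilon_v r_t(\cdot,v)=0$. Scale it so that the $\varepsilon_v$ are close to $0$, and replace each such $v$ by $v+\varepsilon_v$ in the first $t$ steps only. These steps use the same transitions as before. At time $t$ the control variables and accumulators are unchanged, so the remaining steps can follow. The output stays non-zero by continuity, and the new run is balanced. If $\varepsilon_v\ne0$, then $v+\varepsilon_v$ is a new value, and its final coefficient vector is $r_t(\cdot,v)\ne0$. So the new run is not rigid, a contradiction.

\smallskip\noindent\emph{(b) Minors.}
Consider the matrix with columns $r_0,\dots,r_n$. For $j\in[e]$, let $\Delta_j$ be the largest absolute value of a $j\times j$ minor, or $0$ if there is none. Put $\Delta_0=1$ and $\Delta=\max_{0\le j\le e}\Delta_j$. For each $j\in[e]$ with $\Delta_j>0$, fix a minor attaining it. Let $S$ be the union of the sets $B_t$ over all columns $t$ of these minors. Then $|S|\le e^2(k+e)$.

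Put $I_S=[e]\times(S\cup\{*\})$. Let $\omega$ be the largest absolute value of an entry in a row outside $I_S$, or $0$ if there is none. Such a row vanishes on the columns of the fixed minors. Bordering the $j$-th minor by the row and column of an entry $\pm\omega$ therefore shows that $\Delta_j\omega\le\Delta_{j+1}$ for $j<e$. Hence, with $0^0=1$,
\begin{equation}\label{eq:minor}
\Delta_a\,\omega^{\,i-a}\le\Delta\qquad(0\le a\le i\le e).
\end{equation}

\smallskip\noindent\emph{(c) There are many signatures.}
Fix $j$ with $\Delta_j=\Delta$. Let the corresponding minor have rows $J\subseteq I_S$ and columns $t_1<\dots<t_j$. Put $t_0=0$ and $t_{j+1}=n$. These times are distinct because $r_0=r_n=0$.

A \emph{selection} is an integer tuple $s=(s_0,\dots,s_j)$ with $t_a\le s_a\le t_{a+1}$. Its \emph{inner segments} consist of the steps from time $t_a$ to time $s_a$. Define
\[
R(s)=\sum_{a=0}^j(r_{s_a}-r_{t_a}),\qquad \ell(s)=\sum_{a=0}^j(s_a-t_a).
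\]
The \emph{signature} of $s$ is $(R(s)|_{I_S},\ell(s))$.

Apply Lemma~\ref{lem:curve} to the piecewise linear curve through the points $p(t)=(r_t|_J,t)$. Since $p(0)=0$ and $p(n)=(0,n)$, the determinant has absolute value $n\Delta$. Rounding the $s_a$ down changes each coordinate of the sum by a small amount. So the set in that lemma is covered by cubes of small volume, centred at the points $(R(s)|_J,\ell(s))$. It follows that
\begin{equation}\label{eq:many}
\text{there are at least } n\Delta\,2^{-\poly(\|\Ss\|)}\text{ signatures.}
\end{equation}

\smallskip\noindent\emph{(d) There are few colours and weights.}
Let $B(s)=S\cup\bigcup_a(B_{t_a}\cup B_{s_a})$. This set has at most $b=(e^2+2e+2)(k+e)$ elements. Put $K=b(D+1)+1$ and $W=1+\max_{c\in C}|c|$. Give each value in $B(s)$ its own block of $D+1$ consecutive multiples of $1/K$ in $(-W,W)$. Choose the blocks so that they and the constants are ordered like the values. There is room for this because the constants are integers.

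The output of our run is a non-zero polynomial of degree at most $D$ on $P$. By (F2) and (F1), it is non-zero at a point $g_s\in P$ whose coordinates in $B(s)$ lie in their blocks. By rigidity, the run on $g_s$ is balanced.

The \emph{colour} of $s$ records $g_s|_S$, together with the states and the contents of the control variables at the times $t_0,s_0,\dots,t_j,s_j$ in the run on $g_s$. The number of colours is small. The \emph{weight} of $s$ is
\[
K\Big(R(s)(\cdot,*)+\sum_{v\in B(s)}R(s)(\cdot,v)\,g_s(v)\Big)\in\Z^e .
\]
It is $K$ times the total that the inner segments add to the accumulators.

Fix a colour. The weight of $s$ then has the form $\Lambda\,R(s)|_{I_S}+E(s)$. Here $\Lambda$ is a fixed matrix with small entries, and the entries of $E(s)$ are bounded by a small multiple of $\omega$. Thus each weight is a sum of $2j+2$ vectors $\pm\Lambda\,r_t|_{I_S}$ and one vector $E(s)$.

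Expand an $i\times i$ minor of the matrix of all these weights by multilinearity. The number of terms is small. Consider a term with $a$ columns of the form $\pm\Lambda\,r_t|_{I_S}$. Laplace expansion along these columns and the Cauchy--Binet formula bound it by a small multiple of $\Delta_a\omega^{i-a}$. By~\eqref{eq:minor} and Lemma~\ref{lem:lattice},
\begin{equation}\label{eq:few}
\text{there are at most } \Delta\,2^{\poly(\|\Ss\|)}\text{ pairs of a colour and a weight.}
\end{equation}

\smallskip\noindent\emph{(e) Exchange.}
Let $s$ and $s'$ have the same colour and weight. In the run on $g_s$, replace each inner segment of $s$ by the corresponding inner segment of $s'$, taken with its letters from the run on $g_{s'}$. The result is a run, because the colours agree and guards do not read data variables. Its accumulators end at $0$, because the weights agree. Let $G(s,s')$ be its output. We have $G(s,s)\ne0$.

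Suppose that $G(s,s')\ne0$. Then the new run is balanced, so $\ell(s')\ge\ell(s)$ by minimality. For $v\in S$, the final coefficient vector of the value $g_s(v)=g_{s'}(v)$ in the new run is $R(s')(\cdot,v)-R(s)(\cdot,v)$. The same holds for the constant terms. The new run is rigid, so $R(s')|_{I_S}=R(s)|_{I_S}$. Consequently, either the signatures are equal or $\ell(s')>\ell(s)$.

For a fixed colour and weight, pick one selection for each signature that occurs, and sort these selections by $\ell$. On them, $G$ is a triangular matrix with non-zero diagonal. On the other hand, each inner segment of $s'$ acts on the data variables by an affine map. Hence $G(s,s')$ is a polynomial of degree at most $D(e+1)$ in the entries of these maps, of which there are at most $(e+1)l(l+1)$. The entries depend only on $s'$, and the coefficients of the polynomial depend only on $s$. So the rank of $G$ is at most the number of monomials, which is small.

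Thus each pair of a colour and a weight occurs with only a small number of signatures. With~\eqref{eq:many} and~\eqref{eq:few}, this gives $n\Delta\le\Delta\,2^{\poly(\|\Ss\|)}$. \qed
\end{proof}

\subsection{Summarization of the computations on a cell}\label{sec:walls}

Fix $\Tt$, $\Tt'$ and $N$ as in Theorem~\ref{thm:small}. From now on, \emph{small} means at most $2^{\poly(N)}$ in absolute value, and a word or cell is \emph{short} if its length is small. Primed symbols refer to $\Tt'$.

Two partial functions differ at a word exactly when their extensions by $0$ differ there, or the indicators of their domains do. We treat these two comparisons separately. After adding default transitions, we may thus assume that each pass has a run on every word, and that \emph{the output is $0$ when $\kappa=0$}.

\subsubsection{Pieces and walls.}
Let $P$ be a cell. On $P$ the first pass follows a single path, $\nu$ is affine and $\kappa$ is a fixed integer. We call the sign of $\kappa$ the \emph{mode}. If it is negative, we negate $\nu$ and $\kappa$. If it is zero, we replace $(\nu,\kappa)$ by $(0,1)$ and take all pieces below to be $0$. So $\kappa>0$ in what follows.

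For a slot $\sigma$ of the set of values, run the second pass as if $z\in\sigma$, and substitute the parameters into its output. This gives a polynomial $f_\sigma$ of degree at most $D$ on $P$, the \emph{piece} of $\sigma$. We have $\Tt=f_\sigma$ wherever $z\in\sigma$.

The \emph{boundary form} of a value $u$ is $L_u=\nu-\kappa u$. It has the sign of $z-u$. The forms of two different values never vanish at the same point of $P$. We call $\Tt$ \emph{degenerate} on $P$ if some $L_u$ is identically zero. A \emph{wall} of $\Tt$ is a hyperplane $\{L_u=0\}$ that meets $P$.

Near any point of a wall $H$ in $P$, the function $\Tt$ is given by the same three pieces: $f_0$ on $H$, and $f_-$ and $f_+$ on its two sides. The \emph{jump} of $\Tt$ at $H$ is
\[
\big(f_+-f_-,\ (f_0-f_-)|_H\big).
\]
At a hyperplane that is not one of its walls, $\Tt$ has jump zero. When we compare the jumps of $\Tt$ and $\Tt'$, we name the two sides in the same way for both. Whether the jumps agree does not depend on this choice.

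\begin{lemma}\label{lem:jump}
If $\Tt$ and $\Tt'$ have different jumps at some wall, then they differ at some point of $P$. Otherwise $\Tt-\Tt'$ is a single polynomial on $P$.
\end{lemma}

\begin{proof}
Suppose that $\Tt=\Tt'$ on $P$. Apply (F1) near a point that lies on a wall $H$ and on no other wall. This shows that the jumps at $H$ agree.

Now suppose that all jumps agree. The walls of both transducers cut $P$ into open \emph{chambers}. Any two chambers are joined by a segment that crosses one wall at a time. By the first components of the jumps, $\Tt-\Tt'$ is the same polynomial on all chambers. By the second components, it equals this polynomial at every point on exactly one wall. A point on two different walls lies on one wall of each transducer, and neither of these walls is shared. Both jumps are then zero. So $\Tt$ and $\Tt'$ are polynomial near the point, and the claim follows by continuity. \qed
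\end{proof}

\subsubsection{Marks and probes.}
To compare cells of different lengths we give names to a few values. A \emph{marked word} is a word $w$ with a tuple $\mu$ of its values, the \emph{marks}. The tuple begins with the constants, followed by the final control values of the two first passes. The \emph{type} of a marked word is the order type of $\mu$.

A \emph{probe} $\gamma$ for a type consists of a bit $h_\gamma$ and a label in $C\cup\{-1,1\}$ for each slot of the set of marks. Each constant $c$ must have the label $h_\gamma c$. In any marked word of that type, every value $u$ thus receives a label $\gamma(u)$. For an affine function $L=a_0+\sum_{u\text{ free}}a_uu$, put
\[
L[\gamma]=h_\gamma a_0+\sum_{u\text{ free}}a_u\gamma(u).
\]
For a marked free value $v$, let $\chi_v$ be the probe with bit $0$ that labels $v$ by $1$ and everything else by $0$. Then $L[\chi_v]=a_v$. Let $\chi$ be the probe with bit $0$ that labels everything except the constants by $1$. Then $L[\chi]=\sum_ua_u$. A probe is \emph{monotone} if its labels are non-decreasing. A probe remains a probe when marks are added.

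\begin{lemma}\label{lem:probe}
Let $P$ be a cell.
\begin{enumerate}
\item There is a finite family $\Gamma_P$ of monotone probes, each needing at most $|C|+1$ additional marks, with the following property. If an affine function $L$ is positive somewhere on $P$, then $L[\gamma]>0$ for some $\gamma\in\Gamma_P$.
\item Let $\gamma_1,\dots,\gamma_r$ be monotone probes, $q\in P$ and $\varepsilon>0$ rational. There is a point $q_\varepsilon\in P$ at which every affine function $L$ has the sign of $\sum_{a=1}^r\varepsilon^aL[\gamma_a]+\varepsilon^{r+1}L(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of $P$ is a product of simplices and at most two translated simplicial cones, so it is generated by its vertices and extreme rays. A vertex sends the values monotonically to constants; give it the bit $1$. An extreme ray is $1$ on a final segment of the values above all constants, or $-1$ on an initial segment of those below, and $0$ elsewhere; give it the bit $0$. In both cases, mark the least value of each level set and extend to a non-decreasing step function. This proves the first part.

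For the second part, let the coordinate $u$ of $q_\varepsilon$ be
\[
\Big(\sum_a\varepsilon^a\gamma_a(u)+\varepsilon^{r+1}u(q)\Big)\Big/\Big(\sum_a\varepsilon^ah_{\gamma_a}+\varepsilon^{r+1}\Big).
\]
This is strictly increasing in $u$ and fixes the constants. \qed
\end{proof}

\subsubsection{Specifications.}
We multiply all pieces by the positive number $(\kappa\kappa')^D$, which clears their denominators, and keep their names. Let $L$ be a boundary form, $v$ a marked free value and $a=L[\chi_v]$. For a polynomial $G$ of degree at most $D$, let $\sum_iG_i\theta^i$ be the result of substituting $v+\theta$ for $v$, and put
\[
G^{L,v}=\sum_{i=0}^D G_i\,(-L)^i\,a^{D-i}.
\]
If $a\ne0$, this is $a^DG$ with $v-L/a$ substituted for $v$. In that case $G^{L,v}$ is a non-zero polynomial exactly when $G$ does not vanish identically on $\{L=0\}$.

An \emph{observable} is a formula of size $\poly(N)$, built with $+$, $-$ and $\times$ from $1$, $\kappa$, $\kappa'$ and terms $L[\gamma]$, $G$ and $G^{L,v}$. Here $L$ is the boundary form of a mark, for either transducer. The polynomial $G$ is such a form, or the piece of a slot at, just below or just above a mark.

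A \emph{specification} consists of a type with $\poly(N)$ marks and the following data:
\begin{description}
\item[(S1)] the modes of $\Tt$ and $\Tt'$;
\item[(S2)] some gaps of the set of marks, which must contain no value;
\item[(S3)] prescribed signs in $\{-,0,+\}$ for $\poly(N)$ terms $L[\gamma]$;
\item[(S4)] some boundary forms of marks, called the \emph{equations};
\item[(S5)] an observable $F$.
\end{description}
A \emph{solution} is a marked word of the given type that satisfies (S1)--(S3), and at which the equations vanish and $F$ does not. Conditions (S1)--(S3) depend only on the marked cell. A solution is \emph{rigid} if the equations vanish on its whole cell.

\begin{proposition}\label{prop:spec}
If a specification has a solution, and all its solutions are rigid, then it has a short solution.
\end{proposition}

The proof, in the appendix, builds an SNT whose balanced runs correspond to the solutions, and applies Lemma~\ref{lem:short}.

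\subsection{Construction of a small witness}\label{sec:witness}

We now prove Theorem~\ref{thm:small}. Among the cells on which $\Tt$ and $\Tt'$ differ somewhere, choose a cell $P$ \emph{on which as few of the two as possible are degenerate}. Steps I and II treat the two cases of Lemma~\ref{lem:jump}. Each produces a short cell on which the transducers differ. Step III then bounds the letters.

\subsubsection{Step I: The jumps differ at some wall $H$.}
By symmetry, assume that the jump of $\Tt$ is non-zero. Let $H=\{L=0\}$ with $L=L_u$, and mark $u$. We take $L>0$ as the positive side. The form $L$ takes both signs on $P$. Choose monotone probes with $L[\gamma_+]>0>L[\gamma_-]$, and add their marks. Mark a free value $v$ with $a=L[\chi_v]\ne0$.

After shortening, $H$ must not become a wall of $\Tt'$ in an uncontrolled way. We first exclude the unmarked values. Put
\[
\varphi=a\nu'-\nu'[\chi_v]\,L,
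\]
and note that $\nu'=L'_0$ is the boundary form of a mark. Suppose that $L'_x=\lambda L$ for an unmarked value $x$. Comparing the coefficients of $v$ gives $\nu'[\chi_v]=\lambda a$, and hence $\varphi=a\kappa'x$.

If $\varphi$ has a non-zero coefficient at some free value $v'$, mark $v'$ and put $F_0=\varphi[\chi_{v'}]$. Otherwise put $F_0=\varphi[\chi]-a\kappa'$. In both cases $F_0\ne0$ on $P$. In any marked cell of the same type, $\varphi=a\kappa'x$ with $x$ unmarked forces $F_0=0$.

Next consider the marked values $x$. At most one of them, say $x_*$, has $L'_{x_*}$ vanishing identically on $H$. If it exists, write $L'_{x_*}=\lambda L$, where $\lambda$ may be $0$. Let $F_1$ be the product of $(L'_x)^{L,v}$ over all other marked values $x$.

Let $F_2$ be one of $f_+-f_-$ and $(f_0-f_-)^{L,v}$ that is a non-zero polynomial. If $x_*$ exists and $\lambda\ne0$, let $f'_-,f'_0,f'_+$ be the pieces of $\Tt'$ around $x_*$, in the order determined by the sign of $\lambda$. In that case let $F_3$ be a non-zero polynomial among
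\[
(f_+-f_-)-(f'_+-f'_-)\qquad\text{and}\qquad\big((f_0-f_-)-(f'_0-f'_-)\big)^{L,v}.
\]
Otherwise let $F_3=1$.

The specification records the type and the modes, the signs of $L[\gamma_+]$ and $L[\gamma_-]$, and the sign of $L'_{x_*}[\gamma_+]$ if $x_*$ exists. It has no equations, and its observable is $F=aF_0F_1F_2F_3$. It has a solution in $P$, and every solution is trivially rigid. By Proposition~\ref{prop:spec} it has a short solution, with cell $\tilde P$.

By Lemma~\ref{lem:probe}(2), $L$ takes both signs on $\tilde P$, so it defines a wall $\tilde H$ of $\Tt$. By $F_2$, the jump of $\Tt$ there is non-zero. If $\tilde H$ is not a wall of $\Tt'$, the jumps differ. If it is, then $F_0$ and $F_1$ show that it belongs to $x_*$. So $L'_{x_*}=\tilde\lambda L$ with $\tilde\lambda\ne0$. The signs recorded at $\gamma_+$ show that $\tilde\lambda$ and $\lambda$ have the same sign, and the jumps differ by $F_3$. In both cases the transducers differ on $\tilde P$ by Lemma~\ref{lem:jump}.

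\subsubsection{Step II: $\Tt-\Tt'$ is a non-zero polynomial on $P$.}
Apply Lemma~\ref{lem:probe}(2) to a list of all of $\Gamma_P$ and to any $q\in P$. By Lemma~\ref{lem:probe}(1), a non-zero affine function $L$ has $L[\gamma]\ne0$ for some $\gamma$ in the list. The first such $\gamma$ determines the sign of $L(q_\varepsilon)$ for $\varepsilon$ close to $0$. These points $q_\varepsilon$ therefore lie in one chamber.

Let $\sigma$ and $\sigma'$ be the slots of $z$ and $z'$ on this chamber. Then $F=f_\sigma-f'_{\sigma'}$ is a non-zero polynomial. We build a specification with observable $F$, treating $\Tt$ as follows and $\Tt'$ likewise.
\begin{itemize}
\item If $\Tt$ is degenerate, then $\sigma=\{u\}$. Mark $u$ and make $L_u$ an equation.
\item Otherwise $\sigma$ is a gap. Mark its one or two endpoints and require it to be empty. For each endpoint $u$, keep the first probe of the list on which $L_u$ is non-zero.
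\end{itemize}
At most four probes are kept, and we add their marks. We record the type, the modes, and the sign of each boundary form just mentioned on each kept probe. In particular, the equations are $0$ on the kept probes. The specification has a solution in $P$.

Let $\tilde q$ be any solution, with cell $\tilde P$. We claim that the transducers differ on $\tilde P$. Let $Z$ be the affine subspace defined by the equations. Apply Lemma~\ref{lem:probe}(2) to $\tilde q$ and the kept probes, in their original order. The point $\tilde q_\varepsilon$ lies in $Z$. For $\varepsilon$ close to $0$, the recorded signs give $z\in\sigma$ and $z'\in\sigma'$ at this point. By (S2), these are still slots. The two conditions thus hold on a non-empty relatively open subset of $Z\cap\tilde P$. Since $\tilde q\in Z$ and $F(\tilde q)\ne0$, (F1) gives a point of this subset with $F\ne0$. This proves the claim.

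Suppose that $\tilde q$ is not rigid. Then some equation vanishes at $\tilde q$ without vanishing identically. Its transducer is not degenerate on $\tilde P$, since none of its other boundary forms vanishes at $\tilde q$. A transducer that was not degenerate on $P$ is not degenerate on $\tilde P$ either, since its feedback value lies in a gap at $\tilde q_\varepsilon$. This contradicts the choice of $P$.

So all solutions are rigid. Proposition~\ref{prop:spec} gives a short one, and the transducers differ on its cell.

\subsubsection{Step III: Small letters.}
Take a short word on which the transducers differ. Let $u_1<\dots<u_m$ be its values, and let $\sigma,\sigma'$ be the slots of $z,z'$. Let $U$ be the part of its cell where $z\in\sigma$ and $z'\in\sigma'$. It is cut out by at most four equations or strict inequalities on boundary forms. Their coefficients are small integers, because the word is short and the first passes are copyless.

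Introduce a positive scale $h$, the gaps $h(u_{i+1}-u_i)$, and a slack variable for each of these strict inequalities. As $0\in C$, every $hu_i$ is a signed sum of gaps. So $U$ is described by at most $|C|+3$ homogeneous linear equations in positive unknowns, with small integer coefficients. By scaling, there is a solution with all unknowns at least $1$. Take a basic solution of this linear program and clear its denominator. By Cramer's rule, the result consists of small integers. It gives a point $q\in U$ with small numerators and a small common denominator $h$. All strict inequalities defining $U$ hold at $q$ with margin at least $1/h$.

The affine hull of $U$ is defined by at most two equations. Its direction space therefore has a basis $b_1,\dots,b_r$ of vectors with small integer entries, where $r\le m$. There is a small integer $M>0$ such that all points $q+\frac1M\sum_it_ib_i$ with $t_i\in\{0,\dots,D\}$ lie in $U$. By (F2), $f_\sigma-f'_{\sigma'}$ is non-zero at one of them. This proves Theorem~\ref{thm:small}. \qed

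\subsection{The polynomial space procedure}\label{sec:alg}

The following nondeterministic procedure tests inequivalence. All guessed numbers have $\poly(N)$ bits. Any $\kappa$ equal to $0$ is handled by the convention of Section~\ref{sec:walls}.

\medskip\noindent
\framebox[\textwidth]{\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item Guess a length $n$, a denominator $B$, and the final configurations of the two first passes. Guess a modulus $M$ coprime to $B\kappa\kappa'$.
\item Guess the letters one at a time and run all four passes in parallel. Keep the data variables of the second passes modulo $M$, and all other variables exactly.
\item Accept if the first passes end as guessed and the outputs differ modulo $M$.
\end{enumerate}
\end{minipage}}
\medskip

\begin{proof}[of Theorem~\ref{thm:main}]
The procedure is sound, since guards are evaluated exactly and reduction modulo $M$ is a ring homomorphism on $\Z[1/(B\kappa\kappa')]$.

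For completeness, take the word of Theorem~\ref{thm:small}. In a copyless pass, one step increases the sum of the absolute values of the data variables by at most a small amount. So the first passes use $\poly(N)$ bits. Multiplying the difference of the outputs by $(B\kappa\kappa')^{D+1}$ gives a non-zero integer multiple of $B\kappa\kappa'$ with a small number $t$ of bits. One of the first $t+1$ primes does not divide it. This prime has $\poly(N)$ bits and can serve as $M$.

Savitch's theorem and Propositions~\ref{prop:red} and~\ref{prop:int} give the upper bounds. For programs, Proposition~\ref{prop:prog} bounds $N$, and the passes are executed directly on the program text. The two permuted variants needed for commutativity only delay one letter.

Hardness is as for register automata~\cite{DL09,CLTW17}. An SNT stores its first letter $d$ and outputs $0$ if $d=0$. Otherwise it uses $0$ and $d$ as tape symbols, with one control variable per tape cell, and simulates one step of a polynomial space machine per letter. It outputs $d$ if the machine has accepted, and $0$ otherwise. If the machine never accepts, this is the zero function. If it accepts, the function is neither zero nor commutative. \qed
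\end{proof}

\begin{proof}[of Corollary~\ref{cor:reach}]
Such an automaton is a nondeterministic copyless affine SNT with affine outputs, except that its coefficients and initial values are rational. Rescale the inputs and control variables, then the data variables, and then the output, to make these integers. Make the automaton deterministic by reading the index of a transition before each letter. Use it as a first pass, with its output as $\nu$ and with $\kappa=1$. Let the second pass output $1$ if $z=0$, and $0$ otherwise. Now apply Theorem~\ref{thm:main} to the non-zero output problem. Hardness follows from non-emptiness of register automata~\cite{DL09}. \qed
\end{proof}

\section{Extensions}\label{sec:ext}

One may let the first pass return several feedback values. Theorem~\ref{thm:small} does not survive this change.

\begin{proposition}\label{prop:two}
With two feedback values, there are transducers of size $O(j)$ that have a non-zero output, but only on words of length at least $3^{2^{j-1}}$.
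\end{proposition}

\begin{proof}
Store the first letter $x$. Let $a$ be the number of later letters equal to $0$, and let $b$ be $2^j$ times the number of the other later letters. The first pass accumulates $z_1=bx-(a-1)$ and $z_2=(a+1)x-2b$. The output is $1$ if $b>0$ and $z_1=z_2=0$, and is $0$ otherwise.

For $b>0$, a suitable $x$ exists exactly when $a^2-2b^2=1$, that is, when $a+b\sqrt2=(3+2\sqrt2)^m$ for some $m\ge1$. For odd $m$ we have $b\equiv2\pmod4$. Doubling $m$ replaces $b$ by $2ab$, and $a$ is odd. So $2^j$ divides $b$ exactly when $2^{j-1}$ divides $m$. Finally, $a\ge3^m$. \qed
\end{proof}

\begin{proposition}\label{prop:undec}
Each of the following changes makes non-zero output and commutativity undecidable:
\begin{enumerate}
\item allowing the first pass to copy data variables;
\item allowing quadratic additive terms in the first pass;
\item taking integer inputs without assuming homogeneity;
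\item taking integer inputs and rounding $z$ down, even with homogeneity;
\item allowing the updates of the second pass to multiply data variables;
\item allowing $m$ feedback values, for a suitable fixed $m$.
\end{enumerate}
\end{proposition}

The first item is the undecidability of reachability from~\cite{CLTW17}. The appendix gives all six reductions.

\section{Conclusion}\label{sec:concl}

A reducer can feed one aggregate back into its control flow, and its commutativity can still be decided in polynomial space. This is the same complexity as for reducers with no arithmetic at all. Two questions remain open. We do not know whether the problems are decidable for two feedback values, where Pell equations already appear. We also do not cover updates such as $y:=y\cdot\cur$, since Lemma~\ref{lem:short} uses a bound on the degree of the output.

\begin{thebibliography}{99}

\bibitem{ANSW25}
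R.~Ait El Manssour, M.~Naraghi, M.~Shirmohammadi, and J.~Worrell.
Algebraic closure of matrix sets recognized by 1-VASS. arXiv:2507.09373, 2025.

\bibitem{AC11}
R.~Alur and P.~\v{C}ern\'y.
Streaming transducers for algorithmic verification of single-pass list-processing programs. In \emph{POPL}, 2011.

\bibitem{BJJ19}
T.~Banakh, E.~Jab{\l}o\'nska, and W.~Jab{\l}o\'nski.
The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$. \emph{Topol. Methods Nonlinear Anal.}, 54, 2019.

\bibitem{CHSW15}
Y.-F. Chen, C.-D. Hong, N.~Sinha, and B.-Y. Wang.
Commutativity of reducers. In \emph{TACAS}, 2015.

\bibitem{CLTW17}
Y.-F. Chen, O.~Leng\'al, T.~Tan, and Z.~Wu.
Register automata with linear arithmetic. In \emph{LICS}, 2017. arXiv:1704.03972.

\bibitem{CSW16}
Y.-F. Chen, L.~Song, and Z.~Wu.
The commutativity problem of the MapReduce framework: A transducer-based approach. In \emph{CAV}, 2016. Long version: arXiv:1605.01497.

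\bibitem{Cle25}
L.~Clemente.
The commutativity problem for effective varieties of formal series, and applications. In \emph{LICS}, 2025. arXiv:2503.21697.

\bibitem{DL09}
S.~Demri and R.~Lazi\'c.
LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.}, 10(3), 2009.

\bibitem{Karr76}
M.~Karr.
Affine relationships among variables of a program. \emph{Acta Informatica}, 6:133--151, 1976.

\bibitem{Mat93}
Y.~Matiyasevich.
\emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Min67}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Sch61}
M.-P. Sch\"utzenberger.
On the definition of a family of automata. \emph{Information and Control}, 4:245--270, 1961.

\bibitem{XZZ14}
T.~Xiao et al.
Nondeterminism in MapReduce considered harmful? An empirical study on non-commutative aggregators in MapReduce programs. In \emph{ICSE Companion}, 2014.

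\end{thebibliography}

\appendix

\section{Proofs in Section~\ref{sec:snt}}

\begin{proof}[of Proposition~\ref{prop:prog}]
As in~\cite{CSW16}, use one transition for each execution path between consecutive \texttt{next} statements. Execute the path symbolically. A control variable always holds an old control variable, a constant or $\cur$, so the branch conditions form a guard. The data updates compose to an update of the required shape, which is copyless in the first pass. Degrees do not grow, bit lengths stay polynomial, and no new monomial in the parameters arises. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:red}]
For non-zero output, compare $\Tt$ with the copy in which the outputs of the second pass are replaced by $0$.

For commutativity we follow~\cite{CHSW15,CSW16}. The relevant permutations are generated by swapping letters $p+1$ and $p+2$, and by moving letter $p+1$ to the end. To simulate $\Tt$ on a word so permuted, each pass stores letter $p+1$ in a new control variable. It processes that letter after the next letter, or just before the $\rhd$-transition, respectively. If there is no next letter, the latter rule is used in both cases. This only requires composing pairs of transitions. Composition preserves determinism, degrees, counters and the copyless property. \qed
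\end{proof}

\begin{proof}[of Proposition~\ref{prop:int}]
Multiply all letters of $w$ by $t>0$. The control values, the data values of $\Ss_1$ other than counters, and $z$ are multiplied by $t$. The counters and $\kappa$ do not change. Both passes follow the same paths as before. So $\Tt(tw)$ is always $\bot$, or is a polynomial in $t$. A disagreement or a non-zero output at $t=1$ therefore persists for all but finitely many $t$. Choose such a $t$ that clears the denominators of $w$. \qed
\end{proof}

\section{Proofs in Section~\ref{sec:short}}

\begin{proof}[of Lemma~\ref{lem:curve}]
We may assume that the chords $p(t_{a+1})-p(t_a)$ are linearly independent. Let $\Gamma$ be the lattice that they generate. Modulo $\Gamma$, the sum agrees on opposite faces of the box $\prod_a[t_a,t_{a+1}]$. So it induces a continuous map from a $d$-torus to $\R^d/\Gamma$. Deforming each arc linearly into its chord gives a homotopy from this map to a homeomorphism. The map thus has degree $\pm1$ and is onto. Hence the $\Gamma$-translates of the compact set of sums cover $\R^d$, and its volume is at least the covolume of $\Gamma$. \qed
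\end{proof}

\begin{proof}[of Lemma~\ref{lem:lattice}]
Let $j$ be the rank; the case $j=0$ is trivial. Choose a $j\times j$ minor of largest absolute value $M'$, with columns $c_1,\dots,c_j$. Projection to its rows is injective on the column space. By Cramer's rule, every column is $\sum_a\alpha_ac_a$ with $|\alpha_a|\le1$. The projected columns therefore lie in $3^j$ lattice translates of the half-open parallelepiped spanned by the projected $c_a$. Each translate contains exactly $M'$ integer points. \qed
\end{proof}

\section{Proofs in Section~\ref{sec:walls}}

\begin{proof}[of Proposition~\ref{prop:spec}]
We construct a nondeterministic SNT $\Ss$ with $\|\Ss\|=\poly(N)$. It reads the marks $\mu$, then a word $w$, and then a non-empty padding of zeros. It guesses where $w$ ends, and performs the simulated $\rhd$-transitions on the first padding letter. By splitting transitions, we let each guard determine the order type of $\cur$ and all control variables.

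\smallskip\noindent\emph{Control.}
$\Ss$ stores the marks and checks that they begin with the constants and have the given type. It checks (S2) on each letter of $w$. With one bit per mark, it checks that each mark is a constant or occurs in $w$. It simulates both first passes and checks that their final control values are the corresponding marks.

\smallskip\noindent\emph{Accumulators.}
Let a first pass apply the matrices $A_1,\dots,A_n$ and additive terms $\vec b_1,\dots,\vec b_n$. Let $\beta_n$ be the row of coefficients of the data variables in $\nu$, and put $\beta_{t-1}=\beta_tA_t$. Then
\[
\nu=\beta_0\vec y_0+\sum_t\beta_t\vec b_t+(\text{an affine term in the final control values}).
\]
By the copyless property, each entry of $\beta_t$ is $0$ or an entry of $\beta_n$. So $\Ss$ can guess the rows $\beta_t$ in a small set of states, verify them step by step, and accumulate $\nu$. The same applies to $\kappa$, whose increments are integers fixed by the transitions. The modes in (S1) determine how $\nu$ and $\kappa$ are normalized.

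Consequently, the boundary form $L=\nu-\kappa u$ of a mark $u$ is a sum of affine increments. To accumulate $L[\gamma]$, replace each variable in an increment by its label, which the guard determines, and multiply the constant term by $h_\gamma$.

The designated accumulators are the equations, together with separate copies of the two original denominators and of the terms in (S3). These copies are integers that depend only on the path. During the padding, a copy that should be positive is decremented by $1$ at least once and arbitrarily often. A copy that should be negative is incremented likewise, and the others are left alone. So all copies can be brought to $0$ exactly when (S1) and (S3) hold.

\smallskip\noindent\emph{Output.}
For each piece in $F$, $\Ss$ simulates the second pass while reading $w$. The final control values of the first pass are available as marks. The slot of $z$ is at or next to a mark, so each comparison with $z$ becomes a comparison with that mark.

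The parameters are treated as indeterminates. Since the matrices are constant, each data variable is a combination of $1$ and the parameter monomials occurring in additive terms. $\Ss$ keeps one data variable for each coefficient. At the end, the piece, multiplied by $(\kappa\kappa')^D$, is a polynomial in the variables of $\Ss$.

For a term $G^{L,v}$, replace each data variable used for $G$ by its coefficients of $1,\theta,\dots,\theta^D$. In the additive terms and the output, substitute $x+\theta$ for each control variable or $\cur$, written $x$, that currently equals $v$. The new updates again have constant matrices, and they yield the polynomials $G_i$. Thus $F$ is an output polynomial of degree $\poly(N)$ in $\poly(N)$ variables, with small coefficients.

\smallskip
A pair $(\mu,w)$ is read by a balanced run of $\Ss$ exactly when it is a solution. The marks and the padding add no free value to $w$, so the run is rigid exactly when the solution is. Lemma~\ref{lem:short} now gives the result. \qed
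\end{proof}

\section{Proofs in Section~\ref{sec:ext}}

\begin{proof}[of Proposition~\ref{prop:undec}]
We build total transducers that output $0$ unless all feedback values are $0$ and the stated checks succeed. Unless said otherwise, $\kappa=1$ and the output on success is $1$. It suffices to treat non-zero output. Indeed, put two unconstrained letters in front and multiply the output by the first. The result is commutative exactly when the original output is always $0$.

(1) The letters name a non-empty sequence of pairs of a Post correspondence instance. Two data variables hold the two concatenations as numerals with non-zero digits, and $\nu$ is their difference.

(2)--(4) Simulate a two-counter machine~\cite{Min67} in control variables $x_1,x_2$, and check that it halts. A zero test is the guard $x_i=0$. An increment requires $\cur>x_i$, and a decrement requires $x_i>0$ and $\cur<x_i$. Both set $x_i:=\cur$. On each such transition, $g=|\cur-x_i|$ is a linear expression. The simulation is faithful exactly when every $g$ equals $1$. For (2), take $\nu=\sum(g-1)^2$. Over $\Z$ we have $g\ge1$, so for (3) take $\nu=\sum(g-1)$. For (4), take $\nu=\sum g$, and let $\kappa$ be one more than the number of terms. In each case the feedback value is $0$ exactly when the simulation is faithful.

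(5) The letters name the branches of a halting path through a two-counter program. Both passes keep the counters in data variables $y_1,y_2$, and reset $y_i$ on a zero branch. The first pass moves each discarded value into a variable $y_0$, which is a copyless update, and $\nu=y_0$. The second pass outputs the product of the values that the counters have just before being decremented. This product is non-zero exactly when no counter becomes negative. In that case $z=0$ exactly when every zero branch was justified.

(6) By Matiyasevich's theorem~\cite{Mat93}, there is a fixed system of equations of the forms $n_a=1$, $n_a+n_b=n_c$ and $n_an_b=n_c$ with the following property. Given $t$, it is undecidable whether the system has a solution in natural numbers with $n_1=t$. Store one input $x_a$ for each unknown. Let $n_a$ be the number of later letters equal to $a$. The product $x_an_b$ is accumulated by adding $x_a$ at each letter $b$. Use one feedback value for each linear equation, one for each $x_a-n_a$, and one for each $x_an_b-n_c$. \qed
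\end{proof}

\end{document}
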